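\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{natbib}
\usepackage{enumitem}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{Typical Distances in Inhomogeneous Random Graphs\\ with Infinite Operator Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a sparse inhomogeneous random graph with a bounded kernel, the distance between two typical vertices is determined by the norm of the associated integral operator. For scale-free networks this norm is often infinite. The general theory then shows only that the distance is $o(\log n)$, and its size is known for a few special kernels. We replace the operator by a nonlinear norming map and show that, up to an explicit error, the typical distance is twice the number of iterations that this map needs to reach unit Euclidean norm. The upper bound holds for every irreducible supercritical kernel. The lower bound matches it under a complexity condition, which all monotone kernels and all kernels of finite non-negative rank satisfy. For kernels of power type in any finite number of weights, we identify the constant in the doubly logarithmic law.
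\end{abstract}

\section{Introduction}

Random graphs with independent edges of unequal probabilities serve as reference models for social, biological and communication networks. Graphs with prescribed expected degrees \citep{CL02,NR06}, block models and mean-field versions of preferential attachment are all of this form. \citet{BJR07} placed them in a common framework, in which two of the $n$ vertices, with types $x$ and $y$, are joined with probability about $\kappa(x,y)/n$. The speed at which information or an infection can cross such a network is governed by the \emph{typical distance} $d_n$, the graph distance between two uniformly chosen vertices. This paper is concerned with the size of $d_n$.

Two regimes are separated by the $L^2$ norm of the operator $T_\kappa f(x)=\int\kappa(x,y)f(y)\,dy$. For a bounded irreducible kernel with $\|T_\kappa\|>1$, \citet[Theorem~3.14]{BJR07} proved that, given $d_n<\infty$,
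\begin{align}\label{eq:bjr}
 \frac{d_n}{\log n}\to\frac{1}{\log\|T_\kappa\|}\qquad\text{in probability}.
\end{align}
\citet{EHH08} found the fluctuations for kernels of rank one with finite variance. When $\|T_\kappa\|=\infty$, the theorem of \citet{BJR07} gives only $d_n=o_P(\log n)$ and leaves the order of $d_n$ open. This regime contains every model whose limiting degree distribution has infinite variance, and also many assortative models with finite variance.

What is known in the second regime has been obtained one model at a time; see \citet{Hof24} for an account. For kernels of rank one with power-law exponent $\tau\in(2,3)$, \citet{CL02} and \citet{NR06} found distances of order $\log\log n$. The constant is $2/|\log(\tau-2)|$, as in the configuration model, for which much finer results are available \citep{HHZ07,HK17}. For preferential attachment the constant is twice as large \citep{DHH10,DMM12}. \citet{DMM17} treat both classes at $\tau=3$, where the order is $\log n/\log\log n$. In spatial models further constants appear \citep{GGM22}, and \citet{HHM23} ask when distances in such models are doubly logarithmic. The known upper bounds generally rest on guessing a good route through vertices of increasing degree, and the lower bounds on truncation levels that are fitted to this route. To our knowledge, no formula has been available for a general kernel, or even for a general monotone one.

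We give such a formula. It is defined directly from the matrix of edge probabilities and needs no assumption on the tail of the degrees. It bounds $d_n$ from above in the whole irreducible supercritical class of \citet{BJR07}. It bounds $d_n$ from below with an additional error that is logarithmic in a combinatorial parameter of the matrix, which we call its \emph{width}. This error is negligible for the usual models built from vertex weights. We also show that some restriction of this kind is needed.

To see the idea, suppose that the vertices at distance $k$ from a typical vertex form a Poisson sample with intensity $g$, and let $p_{ij}$ be the edge probabilities. The mean number of edges from this sample to a vertex $j$ is
\begin{align}\label{eq:linear}
 \sum_i g(i)\,p_{ij},
\end{align}
and iterating \eqref{eq:linear} leads to \eqref{eq:bjr}. If the norm is infinite, the sum may be dominated by vertices that the sample is unlikely to contain. We therefore use the largest solution $z$ of
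\begin{align}\label{eq:nonlinear}
 z=\sum_i g(i)\min\{p_{ij},z\}.
\end{align}
Truncated means of this kind are classical norming constants for heavy-tailed sums, cf.\ \citet{HM01}. We show that the norming can be iterated through the whole exploration, with a separate truncation level for every target $j$. Two independent samples with intensity $g$ meet when $\sum_j g(j)^2$ is of order one, and this tells us when to stop.

\textbf{Organization of the paper.} Section~\ref{sec:results} defines the norming map and states the two bounds. Section~\ref{sec:examples} lists classes of small width and evaluates the formula in two cases, one of which has distances of order $\sqrt{\log n}$. Section~\ref{sec:extensions} treats kernels of power type in several weights and shows what can go wrong for large width. The proofs of the theorems are in Section~\ref{sec:proofs}.

\textbf{Some notation.} We write $[n]=\{1,\dots,n\}$, $a\wedge b=\min\{a,b\}$ and $a\vee b=\max\{a,b\}$. Vectors indexed by $[n]$ are non-negative, and they are compared and multiplied coordinatewise. We put $g(S)=\sum_{i\in S}g(i)$, denote the $\ell^q$ norm by $\|g\|_q$ and the indicator of $S$ by $\one_S$, and let $u=(1/n,\dots,1/n)$. The relation $a\asymp b$ means that $a/b$ is bounded away from $0$ and $\infty$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$. The letters $c$ and $C$ stand for positive constants that do not depend on $n$.

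\section{Statement of theoretical results}\label{sec:results}

For each $n$, let $P=(p_{ij})$ be a symmetric $n\times n$ matrix with entries in $[0,1]$. The graph $G_n$ on $[n]$ contains each edge $\{i,j\}$, $i\ne j$, independently with probability $p_{ij}$. The diagonal does not affect $G_n$ and may be chosen as convenient. We write $d$ for the graph distance and set $d_n=d(V,W)$, where $V$ and $W$ are uniform on $[n]$ and independent of each other and of $G_n$.

A \emph{kernel} is a symmetric integrable function $\kappa:[0,1]^2\to[0,\infty)$. It is \emph{irreducible} if there is no set $S$ of measure in $(0,1)$ such that $\kappa=0$ almost everywhere on $S\times S^c$.

\begin{description}[wide=0\parindent]
\item[Assumption K] \emph{(convergence to a supercritical kernel)}\\
There are partitions of $[0,1]$ into sets $U_1,\dots,U_n$ of measure $1/n$ such that the functions $\kappa_n$, equal to $np_{ij}$ on $U_i\times U_j$, converge in $L^1$ to an irreducible kernel $\kappa$ with $1<\|T_\kappa\|\le\infty$.
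\end{description}

\begin{remark}\label{rk:types}
The $L^1$ convergence holds in probability for the model of \citet{BJR07}, and also for any kernel sampled at independent uniform types \citep[Lemmas~1.6 and~1.7]{BJR10}. For random types, our results apply conditionally on the types, after passing to subsequences along which the convergence is almost sure. Under assumption \textbf{K}, $\Pr(d_n<\infty)$ has a positive limit \citep[Theorem~1.1]{BJR10}.
\end{remark}

The \emph{norming map} $F$ of the matrix $P$ is given by
\begin{align}\label{eq:F}
 F(g)(j)=\max\Big\{z\ge0 \,:\, z\le\sum_i g(i)\,(p_{ij}\wedge z)\Big\},\qquad j\in[n].
\end{align}
The sum is a bounded, continuous and concave function of $z$ that vanishes at $0$. Hence the set in \eqref{eq:F} is a compact interval containing $0$, and its right endpoint solves \eqref{eq:nonlinear}. With $F^k$ denoting the $k$th iterate, we define
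\begin{align*}
 r_n=r_n(K)=\min\{k\ge0 \,:\, \|F^k(Ku)\|_2\ge1\}.
\end{align*}
The initial mass $K$ only has to be large enough. By Lemma~\ref{lem:growth} below, there is a constant $K_0$, depending only on $\kappa$, such that
\begin{align}\label{eq:K}
 r_n(K)=O(\log n)\quad\text{and}\quad r_n(K)-r_n(K')=O(1)\qquad\text{for all fixed } K,K'\ge K_0.
\end{align}
From now on $K\ge K_0$ is fixed. Note that $r_n\ge1$ for $n>K^2$.

\paragraph{Upper bound -- Arbitrary edge probabilities}
The first result requires nothing beyond assumption \textbf{K}.

\begin{theorem}\label{thm:upper}
Let assumption \textbf{K} hold and let $1<t<\|T_\kappa\|$. Then
\begin{align*}
 \lim_{x\to\infty}\limsup_{n\to\infty}\ \Pr\big(2r_n+4\log_t r_n+x<d_n<\infty\big)=0.
\end{align*}
\end{theorem}

\paragraph{Lower bound -- Edge probabilities of given width}
The \emph{width} $L_n$ of $P$ is the smallest integer $L\ge1$ for which there are $L$ total orders on $[n]$ with the following property. For every pair $(i,j)$, at least one of the orders satisfies
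\begin{align}\label{eq:width}
 p_{i'j}\ge p_{ij}/L\qquad\text{for all $i'$ that precede $i$}.
\end{align}
We always have $L_n\le n$, since each vertex can be placed first in an order of its own.

\begin{theorem}\label{thm:lower}
Let assumption \textbf{K} hold and let $1<t<\|T_\kappa\|$. Then
\begin{align*}
 \lim_{x\to\infty}\limsup_{n\to\infty}\ \Pr\big(d_n<2r_n-4\log_t(L_nr_n)-x\big)=0.
\end{align*}
\end{theorem}

If the norm is infinite, $t$ may be taken arbitrarily large in both theorems. Together with \eqref{eq:K}, this gives the counterpart of \eqref{eq:bjr}.

\begin{corollary}\label{cor:infinite}
Let assumption \textbf{K} hold with $\|T_\kappa\|=\infty$. Conditionally on $d_n<\infty$, the following statements hold.
\begin{enumerate}[label={(\roman*)}]
\item If $r_n\to\infty$ and $\log L_n=O(r_n)$, then $d_n/(2r_n)\to1$ in probability.
\item If $L_n\le(\log n)^C$, then $d_n=2r_n+o_P(\log\log n)$.
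\item If $L_n$ is bounded, then $(d_n)$ is tight if and only if $(r_n)$ is bounded.
\end{enumerate}
\end{corollary}

\begin{remark}\label{rk:Lq}
Suppose that $(\kappa_n)$ is bounded in $L^q$ for some $q\in(1,2)$. Then $r_n\ge c\log\log n$, so that part~(i) applies whenever $L_n\le(\log n)^C$. Indeed, $p\wedge z\le p^{q-1}z^{2-q}$ and H\"older's inequality give $F(g)(j)\le\|g\|_q^{1/(q-1)}\|p_{\cdot j}\|_q$. The numbers $a_k=n^{1-1/q}\|F^k(Ku)\|_q$ therefore satisfy $a_0=K$ and $a_{k+1}\le\|\kappa_n\|_{L^q}\,a_k^{1/(q-1)}$, while $a_{r_n}\ge n^{1-1/q}$.
\end{remark}

\section{Examples}\label{sec:examples}

We begin by showing that the width is small for the usual models with vertex weights. Replacing entries by their minimum with $1$ preserves \eqref{eq:width}. It also leaves $r_n$ unchanged, because the inequality in \eqref{eq:F} is unaffected for $z\le1$.

\begin{example}\label{ex:width} \emph{(Matrices of small width)}
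\begin{enumerate}[label={(\roman*)}]
\item If $p_{ij}$ is non-increasing in $i$ for every $j$, then $L_n=1$. This covers every kernel that is monotone in a real weight, whatever the distribution of the weights.
\item Suppose that $P$ is, up to bounded factors, the sum of a bounded number of non-negative matrices, each of which is non-increasing in $i$ along an order of its own. Then $L_n$ is bounded: for $(i,j)$, use the order of the largest summand. This covers kernels of finite non-negative rank, degree-corrected block models and superpositions of monotone networks.
\item Suppose that each vertex carries a weight vector in $[1,n^C]^D$, and that $p_{i'j}\asymp p_{ij}$ uniformly when the weights of $i$ and $i'$ agree up to factors of two. Then $L_n=O((\log n)^D)$: for each dyadic box of weights, use an order that lists this box first. No monotonicity is needed.
\end{enumerate}
\end{example}

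\begin{example} \emph{(Kernels of rank one)}\\
Let $p_{ij}=1\wedge(w_iw_j/n)$. Ignoring the minimum with $1$, we have $F^k(Ku)=b_kw/n$ for $k\ge1$, where
\begin{align*}
 b_{k+1}=\max\Big\{z\ge0 \,:\, z\le\frac{b_k}{n}\sum_i w_i\,(w_i\wedge z)\Big\},
\end{align*}
and $r_n$ is the first $k$ with $b_k\|w\|_2\ge n$. For a power law with exponent $\tau\in(2,3)$, the recursion reads $b_{k+1}\asymp b_k^{1/(\tau-2)}$ below the largest weight. This is the familiar doubly exponential growth.
\end{example}

The next kernel is not monotone. Its degrees follow a power law with an arbitrary exponent $\tau=1+1/\alpha>2$, and its distances are neither logarithmic nor doubly logarithmic.

\begin{example} \emph{(Edges between vertices of comparable degree)}\\
For $0<\alpha<1$, let $p_{ij}=1\wedge\{\kappa(i/n,j/n)/n\}$ with
\begin{align*}
 \kappa(x,y)=(x\vee y)^{-1-\alpha}\,\one\{1/2\le x/y\le2\}.
\end{align*}
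Assumption \textbf{K} holds with $\|T_\kappa\|=\infty$. The interval $[j/2,2j]$ meets a dyadic block of vertices in an initial or a final segment, if at all. Two orders for each block therefore suffice, and $L_n=O(\log n)$.

Put $g_k=F^k(Ku)$. By \eqref{eq:F}, $F(g)(j)=0$ if $g(\{i:p_{ij}>0\})<1$. Hence $g_k(j)=0$ for $k\ge1$ and $j<2^{-k}n/K$. Since $F(g)\le Pg$, it follows that $\|g_{k+1}\|_\infty\le C2^{\alpha k}\|g_k\|_\infty$, and so
\begin{align*}
 \|g_k\|_2\le KC^k\,2^{\alpha k^2/2}\,n^{-1/2}.
\end{align*}
Conversely, fix $1<q<2$ and let $Q_k=\{j:q^{1-k}/2\le j/n\le q^{-k}\}$ for $k=O(\sqrt{\log n})$. Lemma~\ref{lem:F}~(iii) gives $g_{k+1}(Q_{k+1})\ge cq^{\alpha k}g_k(Q_k)$ as long as $g_k(Q_k)\ge1$, and the latter persists if $K$ is large. Thus $\|g_k\|_2\ge c^kq^{\alpha k^2/2}n^{-1/2}$. Letting $q\uparrow2$ and using \eqref{eq:K} and Corollary~\ref{cor:infinite}, we obtain, given $d_n<\infty$,
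\begin{align*}
 d_n=(2+o_P(1))\sqrt{\alpha^{-1}\log_2n}.
\end{align*}
\end{example}

\section{Extensions}\label{sec:extensions}

We first evaluate $r_n$ for a class of kernels that allows for several heavy-tailed weights at each vertex, combined in any way through powers, products, sums, maxima and minima. We then show that the width cannot be left out of Theorem~\ref{thm:lower}.

\subsection{Kernels of power type}

We work with the logarithms of the weights and write $|s|$ for the sum of the coordinates of $s\in[0,\infty)^D$.

\begin{description}[wide=0\parindent]
\item[Assumption W] \emph{(homogeneity on the logarithmic scale)}\\
The types $s_1,s_2,\dots$ are independent with density $e^{-|s|}$ on $[0,\infty)^D$, and $p_{ij}=1\wedge\{\kappa(s_i,s_j)/n\}$ for a symmetric measurable function $\kappa\asymp e^{\omega}$. The real function $\omega$ is symmetric and Lipschitz continuous, and for some $\eta\in(0,1/2]$ it satisfies
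\begin{align*}
 \omega(as,as')=a\,\omega(s,s')\quad\text{for } a\ge0,\qquad \omega(s,s')\le(1-\eta)(|s|+|s'|).
\end{align*}
\end{description}

The last inequality makes $\kappa$ integrable. We call a sequence $\sigma_0,\dots,\sigma_k$ in $[0,\infty)^D$ \emph{admissible with budget} $B>0$ if all the numbers
\begin{align*}
 E_0=B-|\sigma_0|,\qquad E_l=E_{l-1}+\omega(\sigma_{l-1},\sigma_l)-|\sigma_l|,\quad l=1,\dots,k,
\end{align*}
are non-negative. Here $E_l$ represents the logarithm of the number of vertices with type near $\sigma_l$ that are reached at step $l$. Let $\Lambda_k$ be the supremum of $E_k+|\sigma_k|$ over the sequences that are admissible with budget $1$. By homogeneity, the supremum for budget $B$ is $B\Lambda_k$, so $\Lambda_{k+l}\le\Lambda_k\Lambda_l$. Since $\Lambda_k\ge1$ and $\Lambda_1\le1/\eta$, the growth rate
\begin{align*}
 \lambda=\lim_{k\to\infty}\Lambda_k^{1/k}=\inf_{k\ge1}\Lambda_k^{1/k}
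\end{align*}
exists and lies in $[1,1/\eta]$.

\begin{theorem}\label{thm:power}
Let assumption \textbf{W} hold with $\lambda>1$. Then $\|T_\kappa\|=\infty$ and, conditionally on $d_n<\infty$,
\begin{align*}
 \frac{d_n}{\log\log n}\to\frac{2}{\log\lambda}\qquad\text{in probability}.
\end{align*}
\end{theorem}

\begin{example} \emph{(Interpolation kernel)}\\
For independent uniform types, let
\begin{align*}
 \kappa(x,y)\asymp(x\wedge y)^{-\gamma}(x\vee y)^{-\alpha},\qquad 0\le\gamma<1,\quad\alpha<2-\gamma,
\end{align*}
a family used for spatial graphs by \citet{JKM25}, among others. With $s=-\log x$, assumption \textbf{W} holds for $\omega(s,s')=\gamma(s\vee s')+\alpha(s\wedge s')$. If $\gamma>1/2$ or $\alpha+\gamma>1$, then $\lambda$ equals
\begin{align*}
 \lambda_*=\max\bigg\{\frac{\alpha}{1-\gamma},\ \sqrt{\frac{\gamma}{1-\gamma}}\bigg\}>1.
\end{align*}
For $\lambda\ge\lambda_*$, use $\sigma_l=\lambda_*^l$ if the first term is the larger one, and otherwise use $\sigma_{2l}=\lambda_*^{2l}$, $\sigma_{2l+1}=0$. For the converse, put $a=\lambda_*(1-\gamma)$, so that $\alpha\le a$ and $\gamma\le\lambda_*a$. An admissible step from $(E,\sigma)$ to $(E',\sigma')$ with $\sigma'\ge\sigma$ satisfies
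\begin{align*}
 E'+a\sigma'\le\lambda_*\{E'+(1-\gamma)\sigma'\}=\lambda_*(E+\alpha\sigma)\le\lambda_*(E+a\sigma).
\end{align*}
For $\sigma'\le\sigma$ we have $E'+a\sigma'\le E+\max\{\gamma,\gamma+2a-1\}\sigma$. This gives the same bound, because $\gamma+2a-1=(1-\gamma)(2\lambda_*-1)\le\lambda_*a$. Hence $\Lambda_k\le C\lambda_*^k$.

With $\gamma=1/(\tau-1)$, the choices $\alpha=\gamma$ and $\alpha=1-\gamma$ return the known constants $2/|\log(\tau-2)|$ and $4/|\log(\tau-2)|$. For $\gamma>1/2$, the second constant persists for all $\alpha\le\sqrt{\gamma(1-\gamma)}$, and the constant is strictly decreasing in $\alpha$ beyond this point.
\end{example}

\subsection{Matrices of large width}

Assumption \textbf{K} is insensitive to planting an arbitrary graph with $o(n)$ edges. Such a graph can create shortcuts that the norming map does not detect.

\begin{example} \emph{(A planted tree)}\\
Fix a tree of depth two on $\lceil n/\log n\rceil$ of the vertices, with all degrees at most $\sqrt n$. Let $p_{ij}=1$ on its edges and $p_{ij}=2/n$ elsewhere. Assumption \textbf{K} holds with $\kappa=2$. If $g\le bu$ and $b\le\sqrt n/2$, then $z=F(g)(j)$ satisfies $z\le2b/n+z/2$, so $F(g)\le4bu$. Thus $r_n\ge c\log n$. On the other hand, a typical vertex in the giant component of the Erd\H{o}s--R\'enyi part has $(\log n)^2$ vertices within distance $O(\log\log n)$, and with high probability one of them lies on the tree. So $d_n=O_P(\log\log n)$, given $d_n<\infty$. Since $L_n\le n$, the contribution of the width in Theorem~\ref{thm:lower} cannot in general be reduced to $o(\log L_n)$.
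\end{example}

For matrices of such large width, our results bound $d_n$ from above but need not determine it.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs for Section~\ref{sec:results}}

The lower bound follows the truncated path counting of \citet{DMM12}, with the truncation sets supplied by $F$. The upper bound couples the exploration with independent vertex samples, and is completed with the stability theorem of \citet{BJR10}. Elementary properties of $F$ are collected in Lemma~\ref{lem:F}. We use without further mention that $F$ is monotone and that $F(bg)\ge bF(g)$ for $b\ge1$. The first lemma shows that the iteration gets started and spreads to almost all vertices.

\begin{lemma}\label{lem:growth}
Let assumption \textbf{K} hold and let $1<t<\|T_\kappa\|$. There is $K_t\ge1$, depending only on $\kappa$ and $t$, with the following property. For $K'\ge K\ge K_t$ and $\eps>0$, there is an integer $I\ge1$ such that, for all large $n$,
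\begin{enumerate}[label={(\roman*)}]
\item $F\big((F/t)^I(Ku)\big)\ge F(K'u)$;
\item there is a set $S$ of at least $(1-\eps)n$ vertices such that $F^J(Ku)\ge t^Ju\one_S$ for every positive multiple $J$ of $I$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{1st step.} We consider a limiting iteration. By monotone convergence, we can choose $M$ such that the operator $T$ with kernel $\kappa\wedge M$ has norm $\mu>t$. As $T$ is compact and self-adjoint with a bounded non-negative kernel, it has a bounded eigenfunction $\varphi\ge0$ with eigenvalue $\mu$. For $\psi=\varphi\one\{\varphi\ge a\}$ we have
\begin{align*}
 T\psi\ge\mu\varphi-Ma\,\mathrm{Leb}\{0<\varphi<a\}.
\end{align*}
Fix $t<\theta<\theta'<\mu$. If $a>0$ is small, then $\psi\ne0$ and $T\psi\ge\theta'\psi$. Define
\begin{align*}
 \Phi f=t^{-1}(Tf-M)_+,
\end{align*}
and let $f_0=b\psi$ with $(\theta'-\theta)ba\ge M$. Then $\Phi f_0\ge(\theta/t)f_0$. The map $\Phi$ is monotone and satisfies $\Phi(xf)\ge x\Phi f$ for $x\ge1$. Hence $f_k=\Phi^kf_0$ satisfies $f_{k+1}\ge(\theta/t)f_k$, and $f_k\uparrow\infty$ on the set $U=\bigcup_k\{f_k>0\}$, which has positive measure. If $\int_U\kappa(x,y)\,dy>0$, then $Tf_k(x)\to\infty$, and so $x\in U$. By irreducibility, $U$ has full measure. For the constant function $K_t=1\vee\sup f_0$, we conclude that $\Phi^kK_t\to\infty$ almost everywhere.

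\textbf{2nd step.} Define $\Phi_n$ like $\Phi$, with $\kappa_n$ in place of $\kappa$. Since $\kappa_n\wedge M\to\kappa\wedge M$ in $L^2$, we have $\Phi_n^kK_t\to\Phi^kK_t$ in $L^2$ for each fixed $k$. Identify a vector $g$ with the function that equals $ng(i)$ on $U_i$. If $z=\sum_ig(i)\{p_{ij}\wedge(M/n)\}$ is at least $M/n$, then $z$ belongs to the set in \eqref{eq:F}. Thus $F(g)/t\ge\Phi_ng$. It follows that there is $I\ge1$ such that, for large $n$,
\begin{align*}
 (F/t)^I(Ku)\ge2K'u\one_S\qquad\text{for a set $S$ with } |S^c|\le n\min\{\eps,1/(2K')\}.
\end{align*}
Lemma~\ref{lem:F}~(ii) now gives (i). By induction, $F^I(Ku)\ge t^I(F/t)^I(Ku)$, which proves (ii) for $J=I$. With (i), it also gives $F^{I+1}(Ku)\ge t^IF(Ku)$. Hence $F^{k+I}(Ku)\ge t^IF^k(Ku)$ for all $k\ge1$, and (ii) follows.
\end{proof}

Fix any $t_0\in(1,\|T_\kappa\|)$ and set $K_0=K_{t_0}$. Part~(ii) shows that $r_n(K)=O(\log n)$ for $K\ge K_0$. Part~(i) shows that $r_n(K')\le r_n(K)\le r_n(K')+I$ for $K'\ge K\ge K_0$ and large $n$. This proves \eqref{eq:K}. In proving the theorems for a given $t$, we may therefore assume that $K\ge K_t$.

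The next lemma is the main step towards the upper bound. It shows that the exploration can follow a deterministic sequence of intensities, provided that no single vertex supplies more than a small share of the intensity at any target.

\begin{lemma}\label{lem:explore}
Let $m\ge1$ and $0<\eps\le1$. Suppose that vectors $y_0,\dots,y_m$ and numbers $A_k>0$ and $0\le q_k(i,j)\le p_{ij}$ satisfy
\begin{align}\label{eq:share}
 y_{k+1}(j)=\sum_iy_k(i)\,q_k(i,j),\qquad q_k(i,j)\le y_{k+1}(j)/A_k,\qquad 0\le k<m,
\end{align}
and that $\|y_m\|_\infty\ge\eps$ or $\|y_m\|_2\ge1/\eps$. Put
\begin{align*}
 \delta=\sum_{k=0}^{m-1}\big\{A_k^{-1/2}+2(m-k)\|y_k\|_\infty\big\}.
\end{align*}
Let $X_1,X_2,\dots$ be random sets, independent of each other and of $G_n$, which contain each vertex $j$ independently with probability $1-e^{-y_0(j)}$. Then there is an integer $b\ge2$, depending only on $\eps$, such that
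\begin{align*}
 \Pr\big(d(X_a,X_{a'})\le2m\text{ for some } a<a'\le b\big)\ge1-10\delta-32\eps.
\end{align*}
\end{lemma}

\begin{proof}
\textbf{1st step.} We construct two explorations in stages $(k,a)$, where $0\le k<m$ and $a\in\{1,2\}$, taken in lexicographic order. Stage $(k,a)$ produces standard exponential variables $\xi_k^a(j)$, $j\in[n]$, and the sets
\begin{align*}
 S_k^a=\{j:\xi_k^a(j)\le y_k(j)\},\qquad R_k^a=\{j\text{ unused}:\xi_k^a(j)\le Y_k^a(j)\}.
\end{align*}
Here a vertex is \emph{unused} if it lies in none of the sets $S$ from earlier stages, and
\begin{align*}
 Y_0^a=y_0,\qquad Y_{k+1}^a(j)=y_{k+1}(j)\wedge\sum_{i\in R_k^a}q_k(i,j).
\end{align*}
Thus $R_k^a\subset S_k^a$, and the sets $R_k^a$ are pairwise disjoint.

If $k=0$ or $j$ is used, we draw $\xi_k^a(j)$ independently of $G_n$ and of all earlier variables. Otherwise we inspect the pairs $\{i,j\}$ with $i\in R_{k-1}^a$. At least one of them is an edge with probability $1-e^{-x}$, where
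\begin{align*}
 x=-\sum_{i\in R_{k-1}^a}\log(1-p_{ij})\ge Y_k^a(j).
\end{align*}
We draw $\xi_k^a(j)$ from the exponential law conditioned on $[0,x]$ if there is such an edge, and conditioned on $(x,\infty)$ if there is none.

Every pair inspected at an earlier stage $(k',a')$ has an endpoint in $R_{k'-1}^{a'}$, and this set contains neither $i$ nor $j$. So no pair is inspected twice. Given the past, the variables $\xi_k^a(j)$, $j\in[n]$, are therefore independent and standard exponential. We may take $X_a=S_0^a$ for $a=1,2$. By construction, each vertex of $R_k^a$, $k\ge1$, has a neighbour in $R_{k-1}^a$.

\textbf{2nd step.} Put $\beta_k=2\sum_{l\le k}\|y_l\|_\infty$, $\delta_0=0$ and $\delta_{k+1}=\delta_k+\beta_k+A_k^{-1/2}$, so that $\delta_m=\delta$. We show by induction that
\begin{align}\label{eq:deficit}
 \EE\,Y_k^a(j)\ge(1-\delta_k)\,y_k(j),\qquad 0\le k\le m.
\end{align}
This is trivial for $k=0$. Suppose that it holds for some $k<m$. Since $1-e^{-Y}\ge Y-y^2$ for $0\le Y\le y$,
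\begin{align*}
 \Pr(i\in R_k^a)&\ge\EE\,Y_k^a(i)-y_k(i)\Pr\big(i\text{ is used at stage }(k,a)\big)-y_k(i)^2\\
 &\ge(1-\delta_k-\beta_k)\,y_k(i).
\end{align*}
Fix $j$, write $y=y_{k+1}(j)$, and let $Z$ and $Z'$ be the sums of $q_k(i,j)$ over $i\in R_k^a$ and $i\in S_k^a$, respectively. By \eqref{eq:share}, $\EE Z\ge(1-\delta_k-\beta_k)y$. The variable $Z'$ is a sum of independent terms, with mean at most $y$ and variance at most $\sum_iy_k(i)q_k(i,j)^2\le y^2/A_k$. Hence $\EE(Z'-y)_+\le yA_k^{-1/2}$. As $Z\le Z'$,
\begin{align*}
 Y_{k+1}^a(j)=Z-(Z-y)_+\ge Z-(Z'-y)_+.
\end{align*}
Taking expectations proves \eqref{eq:deficit} for $k+1$.

Call $j$ \emph{good} if it is unused after the last stage and $Y_m^a(j)\ge y_m(j)/2$ for $a=1,2$. By \eqref{eq:deficit} and Markov's inequality for $y_m(j)-Y_m^a(j)\ge0$,
\begin{align}\label{eq:good}
 \Pr(j\text{ is not good})\le\beta_{m-1}+4\delta\le5\delta.
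\end{align}

\textbf{3rd step.} Suppose first that $\|y_m\|_\infty<\eps$, so that $\|y_m\|_2\ge1/\eps$. By \eqref{eq:good} and Markov's inequality, the sum of $y_m(j)^2$ over the good vertices is at least $1/(2\eps^2)$, except with probability $10\delta$. The pairs between good vertices and $R_{m-1}^1\cup R_{m-1}^2$ have not been inspected. Given the construction, the good vertices $j$ are therefore independently adjacent to both of these sets, with probabilities at least $(1-e^{-y_m(j)/2})^2\ge y_m(j)^2/16$. Thus
\begin{align*}
 \Pr\big(d(X_1,X_2)>2m\big)\le10\delta+e^{-1/(32\eps^2)}\le10\delta+32\eps.
\end{align*}

Suppose now that $y_m(h)\ge\eps$ for some vertex $h$. Let $B_a$ be the set of vertices within distance $m-1$ of $X_a\setminus\{h\}$ in the graph $G_n-h$. If $h$ is good, it lies in none of the sets $R_k^1$, and so $R_{m-1}^1\subset B_1$. By \eqref{eq:good}, the inequality
\begin{align}\label{eq:hub}
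 \sum_{i\in B_a}p_{ih}\ge\eps/2
\end{align}
holds with probability at least $1-5\delta$ for $a=1$, and by symmetry for each $a$. By Markov's inequality, it holds for at least half of the indices $a\le b$, except with probability $10\delta$. Condition on $G_n-h$ and on $X_1,\dots,X_b$. If two of the sets $B_a$ intersect, we are done. If they are disjoint, then $h$ is adjacent to each set satisfying \eqref{eq:hub} independently, with probability at least $1-e^{-\eps/2}$. For large $b=b(\eps)$, it is adjacent to two of them with probability at least $1-\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Write $r=r_n$, and take $I$ from Lemma~\ref{lem:growth}~(i) with $K'=tK$. Let $J$ be the smallest number in $\{I+1,2I+1,\dots\}$ with $t^J\ge r^2$, so that $J\le2\log_tr+I+1$. Put $t_k=t$ for $k<J$ and $t_k=1$ for $k\ge J$, and define
\begin{align*}
 g_0=Ku,\qquad g_{k+1}=F(g_k)/t_k.
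\end{align*}
By the choice of $I$, we have $g_{I+1}\ge F(tKu)/t\ge F(Ku)=tg_1$. Since $(t_k)$ is non-increasing, induction gives
\begin{align}\label{eq:geometric}
 g_{k+I}\ge t\,g_k,\qquad k\ge1.
\end{align}
In particular $g_J\ge F(Ku)$. Therefore $g_{J+r-1}\ge F^r(Ku)$ and $\|g_{J+r-1}\|_2\ge1$.

Fix $0<\eps\le1$ and set
\begin{align*}
 A_k=\eps^{-2}t^{k\wedge J},\qquad y_k=A_kg_k,\qquad q_k(i,j)=p_{ij}\wedge F(g_k)(j).
\end{align*}
Then $y_{k+1}=A_kF(g_k)$, and \eqref{eq:share} follows from \eqref{eq:nonlinear}. Let $m$ be the first index with $\|y_m\|_\infty\ge\eps$ or $\|y_m\|_2\ge1/\eps$. For large $n$ we have $1\le m\le J+r-1=O(\log n)$.

We next bound the number $\delta$ in Lemma~\ref{lem:explore}. First,
\begin{align*}
 \sum_{k<m}A_k^{-1/2}\le\eps\Big(\sum_{k\ge0}t^{-k/2}+rt^{-J/2}\Big)\le C\eps.
\end{align*}
Secondly, \eqref{eq:geometric} and the definition of $m$ give $\|y_k\|_\infty\le\eps\,t^{-\lfloor(m-1-k)/I\rfloor}$ for $1\le k<m$, while $m\|y_0\|_\infty\to0$. Hence $\delta\le C\eps$ for large $n$, where $C$ depends only on $t$ and $I$.

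The event in Lemma~\ref{lem:explore} thus has probability at least $1-C\eps$. Given $G_n$, its probability is at most $(bA_0K)^2\Pr(d_n\le2m\mid G_n)$, by a union bound. By Markov's inequality, with probability at least $1-2C\eps$,
\begin{align*}
 \Pr(d_n\le2m\mid G_n)\ge\tfrac12(bA_0K)^{-2}.
\end{align*}
The right-hand side does not depend on $n$ and is less than $\eps$. Lemma~\ref{lem:stable} provides a constant $\ell$ such that
\begin{align*}
 \limsup_{n\to\infty}\Pr(2m+\ell<d_n<\infty)\le(2C+1)\eps.
\end{align*}
Since $2m\le2r+4\log_tr+2I$ and $\eps$ is arbitrary, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $r=r_n$ and $L=L_n$, and fix $0<\eps<1$. Take $I$ and $S$ from Lemma~\ref{lem:growth}~(ii). Let $J$ be the smallest positive multiple of $I$ with $A:=t^J\ge L^2r/\eps$, and put $m=r-J-1$. Then $2m\ge2r-4\log_t(Lr)-C$, with $C$ depending on $\eps$. It suffices to show that $\Pr(d_n\le2m)\le6\eps$ for large $n$, and we may assume that $m\ge0$.

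The vectors $h_k=F^{J+k}(Ku)/A$ satisfy $h_0\ge u\one_S$ and $\|h_k\|_2<1/A$ for $k\le m$. Applying Lemma~\ref{lem:F}~(iv) to $Ah_k$, we find deterministic sets $H_k$ with
\begin{align*}
 h_k(H_k)\le L^2/A\le\eps/r,\qquad P(h_k\one_{H_k^c})\le h_{k+1}.
\end{align*}
Call a sequence of distinct vertices $v_0,\dots,v_k$ \emph{light} if $v_0\in S$ and $v_l\notin H_l$ for all $l<k$. Give it the weight $n^{-1}\prod_{l<k}p_{v_lv_{l+1}}$, which is the probability that it is a path of $G_n$ starting at $V$. By induction, the light sequences with $k$ steps that end at $j$ have total weight at most $h_k(j)$.

The probability that $V\notin S$, or that for some $k\le m$ a light path of length $k$ leads from $V$ to $H_k$, is therefore at most $\eps+(m+1)\eps/r\le2\eps$. Outside this event, all paths of length at most $m$ from $V$ are light. The same applies to $W$.

If both exceptional events are avoided and $d_n=l\le2m$, a shortest path splits into edge-disjoint light paths of lengths $\lceil l/2\rceil$ and $\lfloor l/2\rfloor$, which start at $V$ and $W$ and have a common endpoint. The expected number of such pairs is at most
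\begin{align*}
 \sum_jh_{\lceil l/2\rceil}(j)\,h_{\lfloor l/2\rfloor}(j)\le A^{-2}.
\end{align*}
Hence $\Pr(d_n\le2m)\le4\eps+(2m+1)A^{-2}\le6\eps$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:extensions}}

\begin{proof}[Proof of Theorem~\ref{thm:power}]
If $\omega(s,s')\le(|s|+|s'|)/2$ everywhere, then $E_l+|\sigma_l|/2$ is non-increasing along every sequence, so $\Lambda_k\le2$ and $\lambda=1$. Hence the inequality fails at some pair $(s,s')$. Testing $T_\kappa$ on the normalized indicators of the unit cubes at $as$ and $as'$, with $a\to\infty$, shows that $\|T_\kappa\|=\infty$.

The kernel is positive and integrable, the type space is isomorphic to $[0,1]$, and the diagonal contributes $n^{-1}\sum_ip_{ii}=o_P(1)$ to the $L^1$ norm of $\kappa_n$. As in Remark~\ref{rk:types}, we may pass to subsequences and condition on the types. We may then assume that \textbf{K} holds, and that events for the types which have high probability hold for all large $n$. By the strong law, for each $0<\delta<1$,
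\begin{align}\label{eq:lln}
 \sum_{i\le n}e^{(1-\delta)|s_i|}\le Cn.
\end{align}
In particular $\max_{i\le n}|s_i|=O(\log n)$, so Example~\ref{ex:width}~(iii) gives $L_n=O((\log n)^D)$. By Corollary~\ref{cor:infinite}~(ii), it remains to show that $r_n/\log\log n\to1/\log\lambda$. Write $g_l=F^l(Ku)$.

\textbf{1st step.} We bound $r_n$ from above. Let $x=\log\log n$ and $k=\lceil x/\log\lambda\rceil$, so that $\Lambda_k\ge\lambda^k\ge\log n$. By scaling down a nearly optimal sequence and stopping it at a suitable index $k'\le k$, we obtain an admissible sequence with budget at most $1$ such that
\begin{align*}
 2E_l+|\sigma_l|\le\log n-x\quad\text{for } l\le k',\qquad\text{with equality for } l=k'.
\end{align*}
Let $Q_l$ be the set of vertices with type in $\sigma_l+[0,1)^D$. Its expected size is of order $ne^{-|\sigma_l|}\ge\log n$. By Chebyshev's inequality, $|Q_l|\asymp ne^{-|\sigma_l|}$ for all $l\le k'$, with high probability.

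We have $\omega(\sigma_{l-1},\sigma_l)\le E_l+|\sigma_l|\le\log n$, and hence $p_{ij}\ge ce^{\omega(\sigma_{l-1},\sigma_l)}/n$ on $Q_{l-1}\times Q_l$. By Lemma~\ref{lem:F}~(iii), there is a constant $c_1\in(0,1]$ such that
\begin{align*}
 F(g)(Q_l)\ge c_1e^{E_l-E_{l-1}}g(Q_{l-1})\qquad\text{whenever } g(Q_{l-1})\ge1.
\end{align*}
Fix $t>1$. By \eqref{eq:K} we may take $K\ge K_t$. Since $|Q_0|\ge cn$ and $E_0\le1$, Lemma~\ref{lem:growth}~(ii) gives $g_J(Q_0)\ge c_1^{-k}e^{x+E_0}$ for some $J\le Cx/\log t+O(1)$, where $C$ does not depend on $t$. By induction, $g_{J+l}(Q_l)\ge c_1^{l-k}e^{x+E_l}\ge1$ for $l\le k'$. Therefore
\begin{align*}
 \|g_{J+k'}\|_2^2\ge g_{J+k'}(Q_{k'})^2/|Q_{k'}|\ge ce^{x}\ge1
\end{align*}
for large $n$, and $r_n\le J+k$. Letting $t\to\infty$ gives $\limsup r_n/\log\log n\le1/\log\lambda$.

\textbf{2nd step.} We bound $r_n$ from below. Fix $k\ge1$, and let $0<\delta\le\eta/4$ be a small number to be chosen later. The constants may now depend on $\delta$. For $\sigma\in\{0,1,\dots\}^D$, let $Q_\sigma$ be the set of vertices with type in $\sigma+[0,1)^D$, and put $x_l(\sigma)=\log g_l(Q_\sigma)$. Choose $C_0>0$ with $\sum_\sigma e^{-\delta|\sigma|-C_0}\le1/2$, and call $\sigma$ \emph{active at time $l$} if $x_l(\sigma)\ge-\delta|\sigma|-C_0$.

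The inactive cubes carry mass at most $1/2$. So Lemma~\ref{lem:F}~(ii) gives, for $j\in Q_{\sigma'}$,
\begin{align}\label{eq:point}
 g_{l+1}(j)\le\frac Cn\max_{\sigma\text{ active at time }l}\exp\{x_l(\sigma)+\omega(\sigma,\sigma')+\delta|\sigma|\}.
\end{align}
By \eqref{eq:lln}, $|Q_{\sigma'}|\le Cne^{-(1-\delta)|\sigma'|}$. Hence there is $C_1>0$ such that every $\sigma'$ that is active at time $l+1$ has a predecessor $\sigma$, active at time $l$, with
\begin{align}\label{eq:step}
 x_{l+1}(\sigma')\le x_l(\sigma)+\omega(\sigma,\sigma')-|\sigma'|+\delta(|\sigma|+|\sigma'|)+C_1.
\end{align}
Let $B_l$ be the maximum of a large constant $B_*\ge C_0+C_1$ and of the numbers $x_l(\sigma)+|\sigma|$ over the active $\sigma$. Then $B_0$ is bounded in $n$, and $|\sigma|\le3B_l$ if $\sigma$ is active at time $l$. By assumption \textbf{W}, the right-hand side of \eqref{eq:step} is at most $B_l-(\eta-\delta)|\sigma'|+C_1$. An active $\sigma'$ thus satisfies $|\sigma'|\le4B_l/\eta$, and $B_{l+1}\le6B_l/\eta$.

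Now let $\sigma_k$ be active at time $l+k$, and choose successive predecessors $\sigma_{k-1},\dots,\sigma_0$. All of them satisfy $|\sigma_i|\le3(6/\eta)^kB_l$. Each error $\delta(|\sigma_{i-1}|+|\sigma_i|)+C_1$, and each of the numbers $-x_{l+i}(\sigma_i)$, is therefore at most
\begin{align*}
 \Delta=6\delta(6/\eta)^kB_l+C_0+C_1.
\end{align*}
Choose first $\delta$ and then $B_*$ so that $(k+1)\Delta\le B_l$. With budget $2B_l$, \eqref{eq:step} yields
\begin{align*}
 E_i\ge x_{l+i}(\sigma_i)+B_l-i\Delta\ge\max\{0,x_{l+i}(\sigma_i)\},\qquad 0\le i\le k.
\end{align*}
So the sequence is admissible, and $B_{l+k}\le2\Lambda_kB_l$. It follows that $B_l\le C(2\Lambda_k)^{l/k}$ for all $l$.

Finally, \eqref{eq:point} gives $g_{l+1}(j)\le Cn^{-1}e^{B_l+(1-\eta)|s_j|}$. With $q=(1-\delta)/(1-\eta)\in(1,2]$, we obtain from \eqref{eq:lln} that
\begin{align*}
 \|g_{l+1}\|_2\le\|g_{l+1}\|_q\le Ce^{B_l}n^{1/q-1}.
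\end{align*}
Thus $B_{r_n-1}\ge c\log n$, and $\liminf r_n/\log\log n\ge k/\log(2\Lambda_k)$. This bound tends to $1/\log\lambda$ as $k\to\infty$.
\end{proof}

\subsection{Auxiliary arguments}

\begin{lemma}\label{lem:F}
Let $g$ be a non-negative vector and let $S\subset[n]$.
\begin{enumerate}[label={(\roman*)}]
\item The map $F$ is monotone, $F(g)\le Pg$, and $F(bg)\ge bF(g)$ for $b\ge1$.
\item If $g(S^c)\le1/2$, then $F(g)\le F(2g\one_S)\le2P(g\one_S)$.
\item If $g(S)\ge1$, then $F(g)(j)\ge g(S)\min_{i\in S}p_{ij}$.
\item If $P$ has width $L$, there is a set $H$ with $g(H)\le L^2$ and $P(g\one_{H^c})\le F(g)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $z_j=F(g)(j)$. The first two claims in (i) are immediate from \eqref{eq:F}, and the third follows from $bz_j\le\sum_ibg(i)(p_{ij}\wedge bz_j)$. For (ii), the vertices outside $S$ contribute at most $z_j/2$ to \eqref{eq:nonlinear}, so $z_j\le\sum_{i\in S}2g(i)(p_{ij}\wedge z_j)$. For (iii), let $p=\min_{i\in S}p_{ij}$ and $z=pg(S)\ge p$. Then $\sum_{i\in S}g(i)(p_{ij}\wedge z)\ge z$.

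For (iv), we first note that
\begin{align}\label{eq:level}
 g(\{i:p_{ij}>z_j/L\})\le L\qquad\text{for all } j.
\end{align}
This follows from \eqref{eq:nonlinear} if $z_j>0$, and from (iii) if $z_j=0$. Let $H$ be the set of $i$ such that $p_{ij}>z_j$ for some $j$. Then $\sum_{i\notin H}g(i)p_{ij}\le z_j$ for all $j$, by \eqref{eq:nonlinear}. Assign to each $i\in H$ a vertex $j$ with $p_{ij}>z_j$ and one of the $L$ orders for which \eqref{eq:width} holds. Among the vertices assigned to a given order, let $i$ be the last one, with its vertex $j$. All vertices $i'$ assigned to this order satisfy $p_{i'j}\ge p_{ij}/L>z_j/L$, so their mass is at most $L$ by \eqref{eq:level}. Summing over the orders gives $g(H)\le L^2$.
\end{proof}

The last lemma passes from a positive proportion of the pairs of vertices to almost all connected pairs. It rests on Theorems~1.1 and~1.3 of \citet{BJR10}, which apply because convergence in $L^1$ implies convergence in the cut metric. Under assumption \textbf{K}, they provide a number $\rho\in(0,1]$ such that for each $\eps>0$ there is $\delta>0$ for which, with high probability,
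\begin{enumerate}[label={(\alph*)}]
\item the largest component $\mathcal C$ of $G_n$ has at most $(\rho+\eps)n$ vertices, and every other component has fewer than $\eps n$;
\item after the deletion of any set of at most $\delta n$ vertices, a component with at least $(\rho-\eps)n$ vertices remains.
\end{enumerate}

\begin{lemma}\label{lem:stable}
Let assumption \textbf{K} hold and let $c>0$. There is a constant $\ell$ such that, with high probability, for all $x$,
\begin{align*}
 \Pr(d_n\le x\mid G_n)\ge c\qquad\text{implies}\qquad\Pr(x+\ell<d_n<\infty\mid G_n)\le c.
\end{align*}
\end{lemma}

\begin{proof}
Let $\eps=\min\{c/5,\rho/2\}$, assume (a) and (b), and put $k=\lceil1/\delta\rceil$. We claim that, for every $A\subset\mathcal C$ with $|A|>2\eps n$, at least $(\rho-\eps)n$ vertices lie within distance $k$ of $A$. For some $l\in\{1,\dots,k\}$, at most $\delta n$ vertices have distance exactly $l$ from $A$. Delete them. The component given by (b) lies in $\mathcal C$ and misses at most $2\eps n$ of its vertices, so it meets $A$. It cannot cross the deleted layer, and the claim follows.

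Now suppose that $\Pr(d_n\le x\mid G_n)\ge c$, and let $A$ be the set of vertices whose ball of radius $x$ has more than $2\eps n$ vertices. Then $A\subset\mathcal C$ and $c\le|A|/n+2\eps$, so $|A|>2\eps n$. Applying the claim to $A$ and to each of these balls gives
\begin{align*}
 \Pr(d_n\le x+2k\mid G_n)\ge(\rho-\eps)^2.
\end{align*}
By (a), $\Pr(d_n<\infty\mid G_n)\le(\rho+\eps)^2+\eps$. The difference is at most $5\eps\le c$, so we may take $\ell=2k$.
\end{proof}

\end{document}
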